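\documentclass[prd,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Anomaly Inflow into QCD Flux Tubes at Arbitrary Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly, in real time, the anomaly inflow into a vortex of the quark condensate placed in a uniform longitudinal chromoelectric field of arbitrary strength and time dependence. The calculation allows any vortex profile, winding number $m$ and number of flavors, as well as a longitudinal magnetic field. For a constant force $\cE$, charge is deposited according to the heat-kernel index density of the transverse Dirac operator at proper time $\pi/|\cE|$. The total rate per unit length is $-m(\cE/2\pi)(1-e^{-\pi v^2/|\cE|})$, where $v$ is the constituent mass outside the core. The Chern-Simons description is the weak-field limit of this result. In strong fields the inflow saturates at $|m|v^2/2$ and follows the condensate profile instead of the zero modes. For three colors it carries a net quark number, although the corresponding anomaly vanishes.
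\end{abstract}

\maketitle

\section{Introduction}

The chromoelectric field in a QCD flux tube is strong. It breaks the tube by creating quark pairs \cite{Casher}, and it can melt the chiral condensate. Xiong \cite{Xiong} proposed that the condensate may then wind around the tube. The resulting vortex traps chiral quark zero modes, and their two-dimensional anomaly is cancelled by the radial current of a Chern-Simons coupling. The proposal was developed further in Ref.~\cite{Xiong2}.

This current is the anomaly inflow of Callan and Harvey \cite{CH,Naculich}, obtained from a loop with one gauge-field insertion far from the vortex. Harvey and Ruchayskiy \cite{HR} continued it into the core by means of the zero-mode wave function, still at first order in the gauge field. Fukushima and Imaki \cite{FI} treated QCD vortices with the Wess-Zumino-Witten action, and Bagherian et al.\ \cite{BFHS} included an explicit fermion mass. These descriptions require the force $\cE$ on a quark to be small compared with $v^2$, the square of its mass outside the core. A flux tube violates this condition. Ref.~\cite{Xiong} quotes about $4$ GeV/fm for the field that melts the condensate, while $v^2\approx0.55$ GeV/fm for $v=0.33$ GeV.

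Here we remove the weak-field approximation and the derivative expansion together. Let $Q$ be the Dirac Hamiltonian in the plane transverse to the vortex, $\Gamma=\gamma^0\gamma^3$ the two-dimensional chirality, and $2F_t(M)$ the current that $\cE(t)$ induces in a two-dimensional Dirac field of mass $M$. We show that the induced density, and the total charge per unit length that has flowed into a vortex of winding number $m$, are
\begin{equation}\label{main1}
n(t,\bx)=\tr\big[\Gamma F_t(Q)\big](\bx,\bx),\qquad
N_t=-m\,[F_t(0)-F_t(v)] .
\end{equation}
If the force becomes constant, then
\begin{equation}\label{main2}
\lim_{t\to\infty}\frac{n(t,\bx)}{t}=\frac{\cE}{2\pi}\tr\big[\Gamma e^{-\pi Q^2/|\cE|}\big](\bx,\bx),\qquad
\lim_{t\to\infty}\frac{N_t}{t}=-m\frac{\cE}{2\pi}\Big(1-e^{-\pi v^2/|\cE|}\Big).
\end{equation}
The inflow of Refs.~\cite{Xiong,CH} and the profile of Ref.~\cite{HR} are recovered as $\cE\to0$.

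Several ingredients have precedents. The factor $1-e^{-\pi M^2/|\cE|}$ occurs in the pseudoscalar condensate in homogeneous parallel fields \cite{Warringa,CFP}. D\'ora and Moessner \cite{DM} showed that Landau-Zener tunneling destroys the quantized Hall response of a homogeneous planar Dirac insulator. We convert a supertrace into a boundary term as Callias and Weinberg did \cite{Callias,Weinberg}; see also Ref.~\cite{KapSen}. Heat-kernel densities with a position-dependent mass appear in Ref.~\cite{KanSug}, where the proper time is an ultraviolet regulator. To our knowledge, Eqs.~(\ref{main1}) and (\ref{main2}), in which the index density at a finite proper time is a measurable rate, are new.

Section II specifies the background. Section III recalls the weak-field inflow and studies $F_t$. Section IV derives the two results. In Sec.~V we solve a core with a magnetic field in closed form and sum over colors. Section VI discusses the range of validity.

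\section{Abelian Background and Quark Hamiltonian}

In the Cho-Faddeev-Niemi decomposition \cite{Cho,FN} the potential of the tube is $Z_\mu{\bf n}$ up to a pure gauge, and the color direction ${\bf n}$ can be taken constant. Following Ref.~\cite{Xiong}, we use the gauged Nambu-Jona-Lasinio Lagrangian
\begin{equation}\label{L}
\mathcal L=\bar\psi\big[i\gamma^\mu(\partial_\mu-igZ_\mu{\bf n})-\Phi P_R-\Phi^\dagger P_L\big]\psi .
\end{equation}
The four-fermion coupling is absorbed in the condensate $\Phi$, which is an $N_f\times N_f$ matrix. We treat $Z_\mu$ and $\Phi$ as external fields. The color components decouple, so until Sec.~V we keep one of them, with eigenvalue $q$ of ${\bf n}$.

The tube lies along the $z$-axis. The transverse position is $\bx$, with polar coordinates $\rho,\theta$ and indices $a,b=1,2$. Let $\cE=qgE_z$ and $\cB=qgB_z$. All backgrounds are smooth, and we assume:
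\begin{enumerate}
\item[(i)] $\cE$ depends only on $t$ and vanishes for $t\le0$, when the quarks are in their ground state.
\item[(ii)] $\cB$ depends only on $\bx$ and equals a constant $\cB_\infty$, possibly zero, outside a disc.
\item[(iii)] $\Phi$ depends only on $\bx$. Outside a disc, $\Phi$, $\Phi^{-1}$, $\rho\,\partial\Phi$ and $\rho^2\partial^2\Phi$ are bounded.
\end{enumerate}
No rotational symmetry is assumed. We write $m$ for the winding number of $\det\Phi$ and $|\Phi|=(\Phi^\dagger\Phi)^{1/2}$. The formulas that contain $v$ refer to the case $|\Phi|\to v$ as $\rho\to\infty$.

Let the Pauli matrices $\sigma_i$ act on spin and $\tau_i$ on $(\psi_R,\psi_L)$, and put $\Gamma_a=\tau_3\sigma_a$ and $\Gamma=\tau_3\sigma_3$. In the temporal gauge the Hamiltonian at canonical momentum $k$ along the tube is
\begin{equation}\label{h}
h_k(t)=p\,\Gamma+Q,\qquad Q=\Gamma_a\Pi_a+V,\qquad
V=\begin{pmatrix}0&\Phi^\dagger\\ \Phi&0\end{pmatrix}.
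\end{equation}
Here $p=k+\cA(t)$, $\cA(t)=\int_0^t\cE\,dt'$, and the transverse kinetic momenta obey $[\Pi_1,\Pi_2]=i\cB$. We have
\begin{equation}\label{Q2}
\{\Gamma,Q\}=0,\qquad Q^2=\Pi^2+X,\qquad X=-\cB\sigma_3+V^2-i\Gamma_a\partial_aV .
\end{equation}
Below, $\tr$ is the matrix trace, $\Tr$ includes the transverse plane, and $C$ denotes constants. Three properties of $Q$ will be needed.

First, $Q^2=(\Gamma_a\Pi_a)^2+V^2-i\Gamma_a\partial_aV$, and by (iii) the sum of the last two terms is bounded below by a positive constant outside a disc. Thus zero is not in the essential spectrum. We fix $M_0>0$ such that $Q$ has no nonzero spectrum in $[-2M_0,2M_0]$ and $|\Phi|>2M_0$ outside a disc. The projector on $\ker Q$ is $P_0$.

Second, $X$ is bounded below, so the Feynman-Kac-It\^o formula \cite{Simon} gives $\tr e^{-sQ^2}(\bx,\bx)\le C/s$ for $s\le1$. The local density of states with $|Q|\le M$ is therefore at most $C\langle M\rangle^2$, where $\langle M\rangle=(1+M^2)^{1/2}$. It follows that
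\begin{equation}\label{weyl}
\tr\,\langle Q\rangle^{-3}(\bx,\bx)\le C .
\end{equation}

Third, the short-time expansion of the heat kernel \cite{Vass} is
\[
e^{-sQ^2}(\bx,\bx)=\frac1{4\pi s}\Big[1-sX+s^2\big(\tfrac12X^2-\tfrac16\nabla^2X-\tfrac16\cB^2\big)+O(s^3)\Big].
\]
From Eq.~(\ref{Q2}), $\tr\Gamma=\tr\Gamma X=0$ and $\tr\Gamma X^2=4i\epsilon_{ab}\tr\partial_a\Phi^\dagger\partial_b\Phi$. Hence the index density satisfies
\begin{equation}\label{smalls}
\cI_s(\bx)\equiv-\tr\big[\Gamma e^{-sQ^2}\big](\bx,\bx)
=\frac s\pi\im\tr\big(\partial_1\Phi^\dagger\partial_2\Phi\big)+O(s^2).
\end{equation}

\section{Anomaly Inflow and the Massive Two-Dimensional Anomaly}

A vortex of winding number $m$ has an excess of $m$ zero modes with $\Gamma=-1$ \cite{JR,Weinberg}. They gain charge at the rate $-m\cE/2\pi$ per unit length. In the Callan-Harvey mechanism this is supplied by the Chern-Simons current $J^\rho=m\cE/4\pi^2\rho$. Massive modes of $Q$ are absent from this balance because a weak field moves them adiabatically.

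To go further we need the exact response of a two-dimensional Dirac field of mass $M$. Its state at momentum $k$ is a unit Bloch vector obeying
\begin{equation}\label{bloch}
\dot{\vec n}=2\,(M,0,p)\times\vec n,\qquad \vec n(0)=\frac{(M,0,k)}{\sqrt{M^2+k^2}} .
\end{equation}
Half of its current, with a gauge-invariant cutoff, is
\begin{equation}\label{F}
F_t(M)=-\lim_{\Lambda\to\infty}\int_{|p|<\Lambda}\frac{dk}{4\pi}\,n_3 .
\end{equation}
This function is even in $M$. For $M=0$ we have $n_3=\sgn k$, which gives the massless anomaly $F_t(0)=\cA(t)/2\pi$.

For $M>0$ we use the adiabatic variables of the kinetic description of pair creation \cite{Kluger}. Put $(M,p)=\omega(\cos\vartheta,\sin\vartheta)$, so that $\dot\vartheta=\cE M/\omega^2$. Let $w$ and $u$ be the components of $\vec n$ along $(\cos\vartheta,0,\sin\vartheta)$ and $(-\sin\vartheta,0,\cos\vartheta)$, and let $\beta=u+in_2$. Then $w(0)=1$, $\beta(0)=0$, and
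\begin{equation}\label{kin}
\dot w=\dot\vartheta u,\qquad \dot\beta=-2i\omega\beta-\dot\vartheta w,\qquad
F_t(M)=\int\frac{dk}{4\pi}\Big[(1-w)\frac p\omega-u\frac M\omega\Big].
\end{equation}
In the last expression we have dropped the term $p/\omega$, which is odd in $p$.

We must control $F_t$ at large $M$, since we shall sum over all transverse modes. Define $\eta=\dot\vartheta/2\omega$, $\eta_1=\dot\eta/2\omega$ and $\tilde\beta=\beta+(\eta_1-i\eta)w$. Substitution in Eq.~(\ref{kin}) gives
\begin{equation}\label{adiab}
\dot{\tilde\beta}=-2i\omega\tilde\beta+\dot\eta_1w+(\eta_1-i\eta)\dot\vartheta u,\qquad
u=\operatorname{Re}\tilde\beta-\eta_1w,\qquad\tilde\beta(0)=0 .
\end{equation}
For $M\ge M_0$ we have $\dot\vartheta=O(\omega^{-1})$, $\eta=O(\omega^{-2})$ and $\eta_1,\dot\eta_1=O(\omega^{-3})$. Since $|u|,|w|\le1$, integration yields
\begin{equation}\label{ubound}
|u(t)|\le C\Big[\omega(t)^{-3}+\int_0^t\omega(t')^{-3}dt'\Big].
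\end{equation}

At fixed $t$ the same bound holds for every $M$-derivative of $u$. Indeed, the derivatives of $\omega$ are bounded, and those of $\dot\vartheta,\eta,\eta_1,\dot\eta_1$ obey the estimates just given. The derivatives of $\vec n$ are bounded uniformly in $k$, because Eq.~(\ref{bloch}) implies
\[
|\partial_M^j\vec n(t)|\le|\partial_M^j\vec n(0)|+2j\int_0^t|\partial_M^{j-1}\vec n|\,dt' .
\]
Using $1-w=-\int_0^t\dot\vartheta u\,dt'$ and $\int dk\,\omega^{-3}=2/M^2$, we obtain
\begin{equation}\label{Fbound}
|\partial_M^jF_t(M)|\le C_j(t)\,M^{-2}\qquad(M\ge M_0,\ j=0,1,2,\dots).
\end{equation}

Now suppose that $\cE$ is a nonzero constant after some time $t_0$. The constant in Eq.~(\ref{ubound}) is then independent of $t$. This gives $\int dk\,|u|\le C(1+t)M^{-2}$ and $\sup_{k,t}|u|\le CM^{-2}$. Since $\int dk\,|\dot\vartheta|=\pi|\cE|$, we also have $\int dk\,(1-w)\le CtM^{-2}$. Therefore
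\begin{equation}\label{Funif}
|F_t(M)|\le C(1+t)M^{-2}\qquad(M\ge M_0).
\end{equation}

To find the growth rate, take $\cE>0$, put $k=-\cE t\,y$, and let $t\to\infty$ at fixed $y$. For $0<y<1$ the momentum sweeps from $-\infty$ to $+\infty$, and the Landau-Zener formula \cite{Zener} gives $1-w\to2e^{-\pi M^2/\cE}$. For $y\notin[0,1]$ the total variation of $\vartheta$ tends to zero, so $1-w\to0$. In both cases $uM/\omega\to0$. The integrand in Eq.~(\ref{kin}) is bounded by $3$, and for $|y|>2$ and large $t$ it is bounded by $2\int_0^t|\dot\vartheta|dt'\le C/ty^2$. Dominated convergence, and the same argument for $\cE<0$, give the familiar rate
\begin{equation}\label{LZ}
\lim_{t\to\infty}\frac{F_t(M)}t=\frac{\cE}{2\pi}\,e^{-\pi M^2/|\cE|}.
\end{equation}
This also holds at $M=0$.

\section{Exact Inflow into a Chromoelectric Flux Tube}

The occupied quark states at momentum $k$ are described by the projector $\frac12(1-S_k)$, where $i\dot S_k=[h_k,S_k]$ and $S_k(0)=\sgn h_k(0)$. For a smooth function $\chi(\bx)$ of compact support, the charge per unit length $\int\chi\,n\,d^2x$ is
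\begin{equation}\label{Ndef}
N_t[\chi]=-\lim_{\epsilon\to0}\lim_{\Lambda\to\infty}\int_{|p|<\Lambda}\frac{dk}{4\pi}\Tr\big[\chi\,e^{-\epsilon Q^2}S_k(t)\big].
\end{equation}
This is the expectation value of $\frac12[\psi^\dagger,\psi]$ in the initial state, with gauge-invariant regulators.

The regulators respect charge conservation. Since $Q^2$ commutes with $h_k$, the time derivative of the integrand is $\Tr[\Gamma_a\partial_a\chi\,e^{-\epsilon Q^2}S_k]$, which gives the transverse flux $\int\partial_a\chi\,J^a\,d^2x$. The moving limits of integration add $(\cE/2\pi)\Tr[\chi\Gamma e^{-\epsilon Q^2}]$, which vanishes as $\epsilon\to0$ by Eq.~(\ref{smalls}). So $N_t[\chi]$ is the charge that has flowed in across the region where $\chi$ varies.

\medskip\noindent{\it The local density.}
On the orthogonal complement of $\ker Q$, the operators $\Sigma_1=Q/|Q|$, $\Sigma_3=\Gamma$ and $\Sigma_2=-i\Sigma_3\Sigma_1$ obey the Pauli algebra and commute with $|Q|$. There $h_k=|Q|\Sigma_1+p\Sigma_3$, and hence $S_k=\vec n\cdot\vec\Sigma$, with $\vec n$ the solution of Eq.~(\ref{bloch}) at $M=|Q|$. On $\ker Q$ we have $S_k=\Gamma\sgn k$.

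The terms with $\Sigma_1$ and $\Sigma_2$ anticommute with $\Gamma$, whereas $\chi e^{-\epsilon Q^2}$ commutes with it, so they have zero trace. The $k$-integral of the remaining term converges boundedly on the spectrum of $Q$, and we find
\begin{equation}\label{local}
N_t[\chi]=\lim_{\epsilon\to0}\Tr\big[\chi\,\Gamma\,e^{-\epsilon Q^2}F_t(Q)\big].
\end{equation}

To see that the limit exists, let $F$ be even, and smooth and rapidly decreasing for $|M|\ge M_0$. Let $\varphi(M)$ be $F(M)/M$ times a fixed smooth even function that is $0$ for $|M|\le M_0$ and $1$ for $|M|\ge2M_0$. Then $F(Q)=F(0)P_0+Q\varphi(Q)$. Cyclicity and $\{\Gamma,Q\}=0$ give $\Tr[\Gamma Q\chi\varphi(Q)]=-\Tr[\Gamma\chi Q\varphi(Q)]$. With $[\chi,Q]=i\Gamma_a\partial_a\chi$, this implies
\begin{equation}\label{flux}
\Tr[\chi\Gamma F(Q)]=F(0)\Tr[\chi\Gamma P_0]+\frac i2\int d^2x\,\partial_a\chi\,K_a,\qquad
K_a(\bx)=\tr\big[\Gamma\Gamma_a\varphi(Q)\big](\bx,\bx).
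\end{equation}
For $F=e^{-\epsilon M^2}F_t$, Eq.~(\ref{Fbound}) gives $|\varphi|\le C\langle M\rangle^{-3}$ uniformly in $\epsilon$. By Eq.~(\ref{weyl}) we may set $\epsilon=0$ on the right of Eq.~(\ref{flux}). This proves the first formula in Eq.~(\ref{main1}), as an identity between distributions in $\bx$.

For a field that becomes constant, Eq.~(\ref{Funif}) supplies the same bound on $\varphi/t$ for all $t\ge1$. We may then use Eq.~(\ref{LZ}) inside $K_a$ and read Eq.~(\ref{flux}) backwards:
\begin{equation}\label{heat}
\lim_{t\to\infty}\frac{N_t[\chi]}t=-\frac{\cE}{2\pi}\int d^2x\,\chi(\bx)\,\cI_{\pi/|\cE|}(\bx).
\end{equation}
This is the first formula in Eq.~(\ref{main2}).

\medskip\noindent{\it The current far from the core.}
Next we show that, at large $\rho$,
\begin{equation}\label{Kfar}
K_a(\bx)=\frac i\pi\,\epsilon_{ab}\im\tr\big[F(|\Phi|)\,\Phi^{-1}\partial_b\Phi\big]+O(\rho^{-2}).
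\end{equation}
The error is uniform in $0<\epsilon\le1$, both for $F=e^{-\epsilon M^2}F_t$ at fixed $t$ and for $F=e^{-\epsilon M^2}$.

Fix $\bx$, and make $\Phi(\bx)$ diagonal and positive by constant flavor rotations of $\psi_R$ and $\psi_L$. Let $Q_*$ be the transverse operator with the constant backgrounds $\Phi(\bx)$ and $\cB_\infty$. The field $\cB-\cB_\infty$ has a bounded potential supported in a half-strip that points away from $\bx$. In this gauge $U=Q-Q_*$ is a bounded matrix function. At the point $\bx+\by$ it satisfies
\begin{equation}\label{U}
\|U\|\le C\frac{|\by|}\rho,\qquad \|U-y_b\,\partial_bV(\bx)\|\le C\frac{|\by|^2}{\rho^2}.
\end{equation}
For $|\by|<\rho/2$ this follows from (iii) and Taylor's theorem, and otherwise from boundedness.

For $\zeta=M+i\nu$ with $\nu\ne0$, put $G=(Q_*-\zeta)^{-1}$. Then
\begin{equation}\label{res}
(Q-\zeta)^{-1}=G-GUG+GU(Q-\zeta)^{-1}UG .
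\end{equation}
The zero of $U$ at $\bx$ compensates the $1/|\by|$ singularity of the kernel of $G$, so the last two terms are finite at $(\bx,\bx)$. If $\delta$ is a delta function at $\bx$, then $y_bG\delta=[y_b,G]\delta=-iG\Gamma_bG\delta$. By Eq.~(\ref{U}) and the Schwarz inequality,
\begin{equation}\label{exp}
\big[(Q-\zeta)^{-1}-G\big](\bx,\bx)=i\big[G\,\partial_bV(\bx)\,G\Gamma_bG\big](\bx,\bx)+r,\qquad
\|r\|\le\frac C{\rho^2}\Big(1+\frac1{|\nu|}\Big)W,
\end{equation}
where $W$ is any bound on $\|G\Gamma_bG\delta\|^2$ at $\zeta$ and $\bar\zeta$.

We can estimate $W$ one flavor at a time. Denote the diagonal entry of $\Phi(\bx)$ by $\mu$. For $\cB_\infty\ne0$ the spectrum of $Q_*$ lies in the set of levels $\pm(2l|\cB_\infty|+\mu^2)^{1/2}$, $l\ge0$. Each level has density at most $C|\cB_\infty|$. The matrix $\Gamma_b$ flips $\sigma_3$ and commutes with $\Pi^2$, so it changes $l$ by one. If $d_l$ is the distance of $\zeta$ from the $l$th pair of levels, then
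\[
\|G\Gamma_bG\delta\|^2\le C\sum_l d_l^{-2}\big(d_{l-1}^{-2}+d_{l+1}^{-2}\big)\le C\sum_ld_l^{-4}.
\]
The interval $[j,j+1]$ contains at most $C(1+j)$ levels, so we may take $W=C(1+|\zeta|)(|\nu|^{-3}+|\nu|^{-4})$. For $\cB_\infty=0$ the sum is replaced by an integral over transverse momentum and obeys the same bound. Thus
\begin{equation}\label{rbound}
\|r\|\le C\rho^{-2}(1+|\zeta|)\big(|\nu|^{-3}+|\nu|^{-5}\big).
\end{equation}

We pass to $\varphi(Q)$ by the Helffer-Sj\"ostrand formula \cite{Davies},
\begin{equation}\label{HS}
\varphi(Q)=\frac1\pi\int d^2\zeta\;\bar\partial\tilde\varphi\;(Q-\zeta)^{-1},\qquad
\tilde\varphi=\xi(\nu/\ell)\sum_{j=0}^5\varphi^{(j)}(M)\frac{(i\nu)^j}{j!}.
\end{equation}
Here $\xi$ is a smooth function supported in $[-1,1]$ and equal to $1$ near zero, and $\ell$ may be $1$ or $\langle M\rangle$.

For $F=e^{-\epsilon M^2}F_t$ we have $|\varphi^{(j)}|\le C\langle M\rangle^{-3}$ by Eq.~(\ref{Fbound}). The choice $\ell=1$ gives $|\bar\partial\tilde\varphi|\le C\langle M\rangle^{-3}|\nu|^5$. For $F=e^{-\epsilon M^2}$ we have $|\varphi^{(j)}|\le C\langle M\rangle^{-1-j}$. The choice $\ell=\langle M\rangle$ gives $|\bar\partial\tilde\varphi|\le C\langle M\rangle^{-7}|\nu|^5$. In each case the product with Eq.~(\ref{rbound}) is integrable over $|\nu|\le\ell$. So $r$ contributes $O(\rho^{-2})$ to $K_a$, uniformly in $\epsilon$.

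It remains to evaluate the explicit terms. Since $G$ is diagonal in flavor, only the diagonal entries of $\partial_b\Phi$ enter the trace. For each of them,
\[
V(\bx)=\mu\tau_1,\qquad \partial_bV=\tau_1\operatorname{Re}\partial_b\Phi+\tau_2\im\partial_b\Phi .
\]
The matrix $\tau_1\sigma_3$ commutes with $Q_*$, $\Gamma_a$ and $\tau_1$, and anticommutes with $\Gamma$. Therefore neither $\varphi(Q_*)$ nor the $\tau_1$ term contributes to $K_a$.

Because $\tau_2$ anticommutes with $Q_*$, we have $G\tau_2G=-\tau_2D$ with $D=(Q_*^2-\zeta^2)^{-1}$. Also $G=(Q_*+\zeta)D$. The operator $D$ commutes with the $\tau_i$ and equals $D_\pm=(\Pi^2\mp\cB_\infty+c)^{-1}$ on $\sigma_3=\pm1$, where $c=\mu^2-\zeta^2$. The $\tau$ trace selects the term $\mu\tau_1$ in $Q_*+\zeta$, and the spin trace gives
\begin{equation}
i\tr\big[\Gamma\Gamma_aG\tau_2G\Gamma_bG\big](\bx,\bx)=4i\mu\,\epsilon_{ab}\,(D_+D_-)(\bx,\bx).
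\end{equation}
The sum over Landau levels telescopes:
\begin{equation}\label{tele}
(D_+D_-)(\bx,\bx)=\frac{|\cB_\infty|}{2\pi}\sum_{l\ge0}\frac1{(2l|\cB_\infty|+c)\,((2l+2)|\cB_\infty|+c)}=\frac1{4\pi c}.
\end{equation}
The momentum integral for $\cB_\infty=0$ has the same value. Finally, the integral (\ref{HS}) turns $\mu/(\mu^2-\zeta^2)$ into $\frac12[\varphi(\mu)-\varphi(-\mu)]=F(\mu)/\mu$. Summing over flavors proves Eq.~(\ref{Kfar}).

\medskip\noindent{\it The total inflow.}
Let $\chi_R$ be a fixed function of $\rho/R$ that decreases from $1$ at $\rho\le R$ to $0$ at $\rho\ge2R$. An overline denotes the average over circles with weight $-\chi_R'(\rho)\,d\rho$. Equations (\ref{flux}) and (\ref{Kfar}) give
\begin{equation}\label{sum}
\Tr[\chi_R\Gamma F(Q)]=F(0)\Tr[\chi_R\Gamma P_0]+\frac1{2\pi}\,\overline{\im\oint\tr\big[F(|\Phi|)\Phi^{-1}d\Phi\big]}+O(R^{-1}).
\end{equation}
First take $F=e^{-\epsilon M^2}$ and let $\epsilon\to0$. The left side vanishes by Eq.~(\ref{smalls}), so $\Tr[\chi_R\Gamma P_0]=-m+O(R^{-1})$. This is the index theorem for our class of backgrounds. Then take $F=e^{-\epsilon M^2}F_t$ and let $\epsilon\to0$, which gives the exact inflow
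\begin{equation}\label{total}
N_t[\chi_R]=-\frac1{2\pi}\,\overline{\im\oint\tr\Big\{\big[F_t(0)-F_t(|\Phi|)\big]\Phi^{-1}d\Phi\Big\}}+O(R^{-1}).
\end{equation}
If $|\Phi|\to v$, the limit $R\to\infty$ is $N_t=-m[F_t(0)-F_t(v)]$. It does not depend on the core or on the magnetic field. With Eq.~(\ref{LZ}) this completes the derivation of Eqs.~(\ref{main1}) and (\ref{main2}). The limits $t\to\infty$ and $R\to\infty$ commute, since Eq.~(\ref{sum}) with $F=e^{-sM^2}$ gives
\[
\lim_{R\to\infty}\int\chi_R\,\cI_s\,d^2x=m\big(1-e^{-sv^2}\big).
\]

The two terms in $N_t$ have different origins. The zero modes receive $-m\cA/2\pi$ at any field strength, which is the Chern-Simons value. The massive modes accumulate the charge $mF_t(v)$ around the core. Only the sum has to come from outside.

As $\cE\to0$ the proper time in Eq.~(\ref{heat}) diverges, and the heat kernel reduces to $P_0$. Charge is then deposited with the zero-mode density, as in Ref.~\cite{HR}. In the opposite limit, Eqs.~(\ref{smalls}) and (\ref{main2}) give
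\begin{equation}\label{strong}
\lim_{t\to\infty}\frac{n}{t}\;\longrightarrow\;-\frac{\sgn\cE}{2\pi}\im\tr\big(\partial_1\Phi^\dagger\partial_2\Phi\big),\qquad
\lim_{t\to\infty}\frac{N_t}t\;\longrightarrow\;-\frac{mv^2}2\sgn\cE .
\end{equation}
For $\Phi=f(\rho)e^{im\theta}$ the local rate is $-m\sgn(\cE)ff'/2\pi\rho$, so the condensate profile has replaced the zero-mode profile. Since $1-e^{-x}\le x$, no constant field can charge the vortex at a late-time rate above $|m|v^2/2$.

\section{Magnetic Fields, Quark Masses and the Sum over Colors}

A magnetic field leaves the total inflow unchanged but alters its distribution. This can be followed in closed form for one flavor with the linear core $\Phi=\kappa(x_1+ix_2)$ and constant $\cB$. Although this $\Phi$ is unbounded, the three properties in Sec.~II still hold, and so does Eq.~(\ref{heat}).

In the symmetric gauge $Q^2=H+Y$, with the commuting operators
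\begin{equation}
H=-\nabla^2+\Omega^2\rho^2-\cB L_z,\qquad
Y=-\cB\sigma_3+\kappa(\sigma_1\tau_2-\sigma_2\tau_1),\qquad
\Omega=\sqrt{\kappa^2+\cB^2/4}.
\end{equation}
The matrix $Y$ is traceless on each eigenspace of $\Gamma$, and $Y^2=\cB^2+2\kappa^2(1-\Gamma)$. Its eigenvalues are $\pm\cB$ for $\Gamma=1$ and $\pm2\Omega$ for $\Gamma=-1$, so $\tr\Gamma e^{-sY}=2\cosh\cB s-2\cosh2\Omega s$. Mehler's formula gives
\begin{equation}
e^{-sH}(\bx,\bx)=\frac{\Omega\,e^{-\gamma\rho^2}}{2\pi\sinh2\Omega s},\qquad
\gamma(s)=\Omega\,\frac{\cosh2\Omega s-\cosh\cB s}{\sinh2\Omega s}.
\end{equation}
Hence, for all strengths of the electric and magnetic fields,
\begin{equation}\label{gauss}
\lim_{t\to\infty}\frac{n(t,\bx)}t=-\frac{\cE}{2\pi}\,\frac\gamma\pi\,e^{-\gamma\rho^2},\qquad\gamma=\gamma(\pi/|\cE|).
\end{equation}

This provides a check of the general formulas. The integral is $-\cE/2\pi$, as Eq.~(\ref{main2}) requires for $v=\infty$. In strong electric fields $\gamma\simeq\pi\kappa^2/|\cE|$, in agreement with Eq.~(\ref{strong}). In weak electric fields $\gamma\to\Omega$, corresponding to the zero mode $e^{-\Omega\rho^2/2}$. The product of a vortex factor and a Landau factor given in Ref.~\cite{Xiong} would have $\kappa+\cB/2$ in place of $\Omega$, so it needs correction when both are present.

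A current quark mass is covered by Eq.~(\ref{total}). Take $\Phi=f(\rho)e^{i\theta}+m_q$ with $f\to v$ and $0\le m_q\ne v$. Stokes' theorem in the $\Phi$-plane gives
\begin{equation}\label{mq}
\lim_{t\to\infty}\frac{N_t}t=-\frac{\sgn\cE}{2\pi}\int_{|\phi-m_q|<v}d^2\phi\;e^{-\pi|\phi|^2/|\cE|}.
\end{equation}
The chiral zero mode disappears when $m_q$ exceeds $v$ \cite{BFHS}. The inflow at finite field, however, passes smoothly through this point and remains nonzero beyond it.

We now restore the color components. For $SU(2)$ they have $q=\pm\frac12$. Their quark numbers cancel, and the color charge flows in at the rate
\[
-m\frac{gE_z}{4\pi}\Big(1-e^{-2\pi v^2/|gE_z|}\Big).
\]
For $SU(3)$, in the Abelian field of a quark source, the three forces are $(\cE,-\cE/2,-\cE/2)$. They sum to zero, so quark number has no anomaly on the vortex and no Chern-Simons inflow. Summing Eq.~(\ref{main2}) nevertheless gives
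\begin{equation}\label{baryon}
\lim_{t\to\infty}\frac{N_t^{\rm quark}}t=m\frac{\cE}{2\pi}\Big(e^{-\pi v^2/|\cE|}-e^{-2\pi v^2/|\cE|}\Big).
\end{equation}
A constant chromoelectric field thus draws quark number towards the vortex. The rate vanishes to all orders in $\cE$ and tends to $\frac12mv^2\sgn\cE$ in strong fields.

\section{Discussion and Conclusions}

The anomaly of the zero modes is cancelled at every field strength, but a Chern-Simons coupling gives the full inflow only in the adiabatic limit. The correction $mF_t(v)$ is gauge invariant and nonlocal in time, so it does not conflict with the quantization of the Chern-Simons coefficient. It is not small at hadronic scales. For $v=0.33$ GeV and forces between $2$ and $4$ GeV/fm, the factor $1-e^{-\pi v^2/|\cE|}$ lies between $0.58$ and $0.35$.

As in the zero-mode calculation of Ref.~\cite{Xiong}, we have taken the electric field to be uniform across the tube. Finite propagation speed shows how far the results extend to a tube of finite radius. Suppose that the field is uniform for $\rho<R_0$ and falls off outside, with the same initial state. The quark field operator in the region $\rho<R_0-t$ then coincides with ours, and so do all local observables, including the density in Eq.~(\ref{main1}). No current crosses a contour farther than $t$ from the field region. The charge reaching the core is therefore drawn from the neighborhood of the tube itself.

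We have not solved the later evolution of such a tube, so the numbers above are only indicative for a narrow one. We have also neglected the back-reaction of the quarks on $Z_\mu$ and $\Phi$, and we have not addressed whether QCD dynamics produces the vortex.

Within the model (\ref{L}) and assumptions (i)--(iii), Eqs.~(\ref{local}) and (\ref{total}) give the inflow exactly, both inside the core and far from it. A natural next step is to use Eq.~(\ref{heat}) as the source in a self-consistent calculation of the fields of the tube.

\end{document}
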